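\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Backward stable strongly minimal self-conjugate linearizations\\ for polynomial and rational matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a self-conjugate rational matrix, regular or singular, has a strongly minimal linearization that preserves its structure and is also backward stable. A small structured perturbation of this pencil is congruent to a strongly minimal linearization of a nearby rational matrix with the same structure and the same finite poles. Errors are measured in the maximum norm on the unit circle, which is assumed to be free of poles. Twelve structures are covered, of Hermitian, symmetric, alternating and palindromic type. This strengthens the existence theorem of Dopico, Quintana and Van Dooren, whose pencils can amplify errors without bound.

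For polynomial matrices of any degree $d$, even or odd, the amplification factor is at most $d(41+16\log d)$, whatever the size and the coefficients. We show that no linearization, structured or not, can improve on the order $d\log d$. The admissible size of the perturbation is proportional to the smallest nonzero Hankel singular value. For fixed degree this is also optimal, and for Hermitian polynomial matrices of even degree no choice of Hermitian strongly minimal linearizations admits a uniform threshold.
\end{abstract}

\section{Introduction}

Since the work of Rosenbrock \cite{Ros70}, the poles and zeros of a rational matrix $R(\la)\in\BC(\la)^{m\times n}$ have been studied through system matrices
\begin{equation}\label{system}
L(\la)=\begin{bmatrix}A(\la)&-B(\la)\\ C(\la)&D(\la)\end{bmatrix},\qquad R(\la)=D(\la)+C(\la)A(\la)^{-1}B(\la).
\end{equation}
If $L(\la)$ is a pencil whose first block row and first block column have full rank at every point, infinity included, it is called a \emph{strongly minimal linearization} of $R(\la)$. It then determines all the poles, zeros and minimal indices of $R(\la)$. Dopico, Quintana and Van Dooren \cite[Theorem 7.2]{DQV22} proved that every Hermitian, skew-Hermitian, para-Hermitian or para-skew-Hermitian rational matrix has a strongly minimal linearization with the same structure. Palindromic pencils were obtained later in \cite{DNQV}. Other recent structured constructions can be found in \cite{BB26,EOW}.

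The purpose of such a pencil is to be passed to a structured eigenvalue algorithm. At best, the algorithm returns the exact structural data of a nearby structured pencil $L+\Delta L$. One then needs to know that these are the data of a nearby structured rational matrix $R+\Delta R$. For the pencils of \cite{DQV22} this can fail. Already for scalar quadratic polynomials, the ratio $\|\Delta R\|/\|\Delta L\|$ cannot be bounded (Example~\ref{ex:unstable}).

In this paper we construct structured strongly minimal linearizations, of the same size as those in \cite{DQV22}, that do have this property. We call them \emph{balanced linearizations}. With $R$ normalized to have norm one on the unit circle, Theorem~\ref{main} gives
\begin{equation}\label{intro}
\|\Delta R\|\le \kappa\,(41+16\log\kappa)\,\|\Delta L\|\qquad\text{whenever}\qquad \|\Delta L\|\le 10^{-5}\sigma\kappa^{-4}.
\end{equation}
The number $\kappa$ depends only on the positions and orders of the poles, and equals $d$ for a polynomial matrix of degree $d$. The number $\sigma$ is the smallest nonzero Hankel singular value of $R$. It limits the size of the admissible perturbations, but it does not enter the bound for $\Delta R$. We also prove that neither the order $\kappa\log\kappa$ nor the linear dependence on $\sigma$ can be improved by choosing other strongly minimal linearizations.

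Mapping a perturbed pencil back to a single perturbed problem, by restoring its block pattern with a strict equivalence, goes back to Van Dooren and Dewilde \cite{VD83}. It was carried out for finite perturbations of block Kronecker pencils in \cite{DLPV}. The two results closest to ours are \cite{DPV} and \cite{DQV23}. The analysis in \cite{DPV} is structured and holds for finite perturbations, but only for polynomial matrices of odd degree. The analysis in \cite{DQV23} treats rational matrices, but it is unstructured and of first order, and it measures errors in a realization, so that the poles move. Theorem~\ref{main} is structured, holds for finite perturbations, includes even degrees and rational matrices, and keeps the finite poles fixed. It does not contain the odd degree result of \cite{DPV}, which uses the Frobenius norm and has no restriction involving $\sigma$. We show that in even degree a uniform threshold of that kind is impossible for Hermitian strongly minimal linearizations.

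Backward errors of individual eigenvalues are studied, for instance, in \cite{HLT,BDFM,Per26}. In \cite{BDFM} it is asked whether even degree polynomial matrices have symmetric linearizations that behave as well as the best ones for odd degree. Theorems~\ref{main} and~\ref{local} address the backward error part of this question, with strongly minimal linearizations in place of classical strong ones.

The construction combines the Hankel matrices of \cite{DQV22} with the balanced realizations of Moore \cite{Moore} and of Pernebo and Silverman \cite{PS}. The main new step is Lemma~\ref{core}. It divides a perturbation between the inputs and the outputs in such a way that small Hankel singular values cancel.

Section~\ref{sec:back} collects background material. Sections~\ref{sec:arb} and~\ref{sec:struct} construct balanced linearizations of arbitrary and of self-conjugate rational matrices. Section~\ref{sec:first} solves the first order perturbation problem, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:opt} contains the lower bounds. We close with algorithmic comments in Section~\ref{sec:alg} and conclusions in Section~\ref{sec:concl}.

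\section{Background and strongly minimal linearizations}\label{sec:back}

We write $\BT$ for the unit circle and $\|\cdot\|$ for the spectral norm. For a rational matrix $G$ without poles on $\BT$, in particular for a pencil, we set
\[
\|G\|:=\max_{z\in\BT}\|G(z)\|.
\]
Each Fourier coefficient of $G$ has norm at most $\|G\|$. The \emph{order} of a pole is its largest partial multiplicity.

Let $L(\la)=L_0+\la L_1$ be partitioned as in \eqref{system}, with a regular $r\times r$ \emph{state block} $A(\la)=A_0+\la A_1$. The matrix $R$ in \eqref{system} is its \emph{transfer function}. The pencil is \emph{strongly minimal} if $[\,A(\la)\ \ {-B(\la)}\,]$ and $[\,A(\la)^T\ \ C(\la)^T\,]$ have rank $r$ for all $\la\in\BC$, and their coefficients of $\la$ have rank $r$ too.

\begin{theorem}[{\cite[Section 2.1]{DQV22}}]\label{known}
Let $L$ be a strongly minimal linearization of $R$.
\begin{enumerate}
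\item The finite zeros of $R$ are those of $L$, and the finite poles of $R$ are the finite zeros of $A$, in both cases with the same partial multiplicities. The minimal indices of $R$ and $L$ coincide.
\item If $e_1,\dots,e_p$ are the partial multiplicities of $A_1+\la A_0$ at $0$, then $e_1+1,\dots,e_p+1$ are the partial multiplicities larger than $1$ of the pole of $R$ at infinity.
\item The rank of $L_1$ is the sum of the partial multiplicities of all the poles of $R$, finite and infinite.
\end{enumerate}
\end{theorem}

Let $\star\in\{*,T\}$ and $\eta,\tau\in\{1,-1\}$. Put $G^T(\la):=G(\la)^T$ and $G^*(\la):=[G(\overline\la)]^*$. A \emph{structure} is one of the twelve maps
\begin{equation}\label{structures}
\text{(a)}\quad G^\sharp(\la):=\eta\,G^\star(\tau\la),\qquad\qquad
\text{(b)}\quad G^\sharp(\la):=\eta\,\la\,G^\star(1/\la).
\end{equation}
We say that $G$ is \emph{structured} if $G^\sharp=G$. Type (a) with $\star=*$ gives the four structures of \cite{DQV22}. With $\star=T$ it gives the symmetric, skew-symmetric, $T$-even and $T$-odd structures. Type (b) is the structure of palindromic and anti-palindromic pencils and of their transfer functions \cite{DNQV}.

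Each map $\sharp$ is a real-linear involution that preserves the norm and takes pencils to pencils. For constant $X,Y$ we have $(XGY)^\sharp=Y^\star G^\sharp X^\star$. If $L$ has transfer function $R$, then $L^\sharp$ has transfer function $R^\sharp$.

We use two classical inequalities. The first is von Neumann's \cite{vN}: if $\|N\|\le1$ and $\varphi$ is rational without poles in the closed unit disc, then $\|\varphi(N)\|\le\max_{|w|\le1}|\varphi(w)|$. The second is the arithmetic-geometric mean inequality of McIntosh, see \cite{BD}: for $\Sigma$ positive definite and any $X$,
\begin{equation}\label{agm}
\|\Sigma^{1/2}X\Sigma^{1/2}\|\le\tfrac12\|\Sigma X+X\Sigma\|.
\end{equation}
With $\Sigma=W^2$ and $X=W^{-1}GW^{-1}$, for $W$ positive definite, it implies
\begin{equation}\label{agm2}
\|G\|\le\max\{\|WGW^{-1}\|,\ \|W^{-1}GW\|\}.
\end{equation}

\section{Constructing balanced linearizations of arbitrary rational matrices}\label{sec:arb}

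From here to the end of Section~\ref{sec:main}, $R(\la)\in\BC(\la)^{m\times n}$ has no poles on $\BT$ and $\|R\|=1$. Any nonzero rational matrix is brought to this form by replacing it with $cR(\rho\la)$ for suitable $c,\rho>0$, and this preserves the structures of type (a). For type (b) the absence of poles on $\BT$ is an assumption. Define
\begin{equation}\label{kappa}
\kappa:=\max\Big\{1,\ \nu_\infty+\max_{z\in\BT}\sum_{a}\nu_a\frac{\big|1-|a|^2\big|}{|z-a|^2}\Big\},
\end{equation}
where $a$ runs over the distinct finite poles, $\nu_a$ is the order of $a$, and $\nu_\infty\ge0$ is the order of the pole at infinity.

Let $R(\la)=\sum_{k\in\mathbb Z}R_k\la^k$ be the Laurent expansion that converges on $\BT$. We consider the two sequences and the two infinite block Hankel matrices
\[
M_k^+:=R_{k+2},\qquad M_k^-:=R_{-k-1}\quad(k\ge0),\qquad H_\pm:=[M^\pm_{i+j}]_{i,j\ge0}.
\]
Both Hankel matrices have finite rank. Up to ordering they are submatrices of $[R_{i-j}]_{i,j\in\mathbb Z}$, so $\|H_\pm\|\le1$. We denote by $\sigma\in(0,1]$ the smallest nonzero singular value of $\diag(H_+,H_-)$, with $\sigma:=1$ if both matrices vanish.

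The functions $\sum_kM^\pm_kw^{-k-1}$ are rational and have their poles in the open unit disc. Hence \cite{Moore,PS} each sequence has a minimal realization $M_k=CF^kB$, with $F$ of spectral radius less than one, that is \emph{balanced}:
\begin{equation}\label{balanced}
\Sigma=F\Sigma F^*+BB^*=F^*\Sigma F+C^*C\qquad\text{for some positive definite }\Sigma .
\end{equation}
The eigenvalues of the Gramian $\Sigma$ are the nonzero singular values of the Hankel matrix, so $\sigma I\preceq\Sigma\preceq I$. The realization can be taken real if $R$ is real. We write $(F_\pm,B_\pm,C_\pm)$ for the two triples, and drop the sign in statements that apply to both. A triple is empty if its sequence is zero.

\begin{definition}
A \emph{balanced linearization} of $R$ is a pencil
\begin{equation}\label{pencil}
L(\la)=\begin{bmatrix}J&0\\0&I_m\end{bmatrix}
\left[\begin{array}{cc|c}
I-\la F_+&0&-\la B_+\\
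0&\la I-F_-&-B_-\\ \hline
\la C_+&C_-&R_0+\la R_1
\end{array}\right],
\end{equation}
where $J$ is a unitary matrix of the size of the state block.
\end{definition}

The matrix $J$ is only needed to display the structure. We first collect some estimates. Put
\[
\wh F:=\Sigma^{-1/2}F\Sigma^{1/2},\qquad \wh B:=\Sigma^{-1/2}B,\qquad\text{so that}\qquad \wh F\wh F^*+\wh B\wh B^*=I .
\]
Resolvent bounds related to part 2 below appear in \cite{DS}.

\begin{lemma}\label{estimates}
Let $z\in\BT$, and let $N,N'$ be matrices of norm at most one, each similar to one of $F_+,F_-,F_+^*,F_-^*$.
\begin{enumerate}
\item The matrices $F,B,C,\wh F,\wh B$ have norm at most one.
\item $\|(I-zN)^{-1}\|\le\kappa$. In particular, $1-|\mu|\ge1/\kappa$ for each eigenvalue $\mu$ of $F$.
\item $\big\|\sum_{k\ge0}N^kXN'^k\big\|\le2\kappa\|X\|$ for every $X$ of compatible size.
\item The matrices $(I-z\wh F)^{-1}\wh B$, $(I-zF)^{-1}B$ and $C(I-zF)^{-1}$ have norm at most $\sqrt{2\kappa-1}$.
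\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{balanced}, the matrices $B,C,\wh B,\wh F$ and $\Sigma^{1/2}F\Sigma^{-1/2}$ have norm at most one. So does $F$, by \eqref{agm2}.

2. The minimal polynomial of $F$ is the least common denominator of $C(wI-F)^{-1}B$. For $F_-$ its roots are the poles $a$ of $R$ with $|a|<1$, repeated $\nu_a$ times. For $F_+$ they are the numbers $1/a$ with $1<|a|<\infty$, repeated $\nu_a$ times, and $0$, repeated $\max\{\nu_\infty-1,0\}$ times. Let $a_j$ be the roots of the minimal polynomial of $N$, and let $b(w)=\prod_j(w-a_j)/(1-\overline a_jw)$. Then $b(N)=0$ and, by \eqref{kappa},
\[
|b'(w)|=\sum_j\frac{1-|a_j|^2}{|w-a_j|^2}\le\kappa\qquad(w\in\BT).
\]
By the maximum principle, $|b'|\le\kappa$ on the closed disc. So, for $\zeta\in\BT$, the function $\varphi(w)=(b(\zeta)-b(w))/(\zeta-w)$ is bounded there by $\kappa$. Since $\varphi(N)=b(\zeta)(\zeta I-N)^{-1}$ and $|b(\zeta)|=1$, von Neumann's inequality gives the claim.

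3. With $M=(I-zN)^{-1}$ we have
\[
\Pi(z):=M+M^*-I=M(I-NN^*)M^* .
\]
Hence $0\preceq\Pi\preceq(2\kappa-1)I$ and $\Pi^2\preceq(2\kappa-1)\Pi$. Averaging the last inequality over $\BT$ gives
\[
I+\sum_{k\ge1}\big(N^kN^{*k}+N^{*k}N^k\big)\preceq(2\kappa-1)I .
\]
Thus the block row formed by the $N^k$ and the block column formed by the $N'^k$ have norm at most $\sqrt{2\kappa}$, which proves the claim.

4. For $N=\wh F$ we have $\Pi=(M\wh B)(M\wh B)^*$, which gives the first bound. The second follows from $(I-zF)^{-1}B=\Sigma^{1/2}M\wh B$. The third is the second one for the triple $(F^*,C^*,B^*)$, which satisfies \eqref{balanced} with the same $\Sigma$.
\end{proof}

\begin{theorem}\label{minimal}
A balanced linearization $L$ has transfer function $R$ and satisfies $1\le\|L\|\le4$. Let $E=[E_{ij}]_{i,j=1,2}$ be a pencil, partitioned as in \eqref{system}, with
\[
E_{11}=0,\qquad \|E_{12}\|<\sqrt{\sigma/\kappa},\qquad\|E_{21}\|<\sqrt{\sigma/\kappa}.
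\]
Then $L+E$ is strongly minimal. In particular, $L$ is a strongly minimal linearization of $R$.
\end{theorem}

\begin{proof}
We may assume $J=I$. The transfer function is
\[
R_0+\la R_1+\la^2C_+(I-\la F_+)^{-1}B_++C_-(\la I-F_-)^{-1}B_-=R(\la).
\]
Lemma~\ref{estimates} gives $\|L\|\le2+\sqrt2$. Also $\|L\|\ge1$, because either a coefficient of $L$ contains an identity block or $L=R$.

Let $|\la_0|\le1$, and let $y$ be a unit vector with $y^*A(\la_0)=0$. Since $I-\la_0F_+$ is invertible, $y^*=[\,0\ \ y_-^*\,]$ with $y_-^*F_-=\la_0y_-^*$. By \eqref{balanced} and Lemma~\ref{estimates},
\[
\|y^*B(\la_0)\|^2=\|y_-^*B_-\|^2=(1-|\la_0|^2)\,y_-^*\Sigma_-y_-\ge\sigma/\kappa .
\]
The maximum principle gives $\|E_{12}(\la_0)\|\le\|E_{12}\|<\sqrt{\sigma/\kappa}$. So the first block row of $L+E$ has full rank at $\la_0$. For $|\la_0|>1$ and for $\la_0=\infty$, apply the same argument to $\mu(L+E)(1/\mu)$ at $\mu=1/\la_0$. This reversal exchanges the roles of the two triples. The first block column is treated in the same way, with the second equality in \eqref{balanced}.
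\end{proof}

\section{Constructing balanced linearizations of self-conjugate rational matrices}\label{sec:struct}

We now choose $J$. Deducing an internal symmetry from the uniqueness of minimal realizations is a classical argument \cite{YT}. In balanced coordinates the resulting matrix is unitary.

\begin{lemma}\label{symm}
Let $(F,B,C)$ be a balanced minimal realization of a sequence with $M_k^\star=\alpha\tau^kM_k$, where $\alpha,\tau\in\{1,-1\}$. Then there is a unitary matrix $S$, real if the triple is real, such that
\[
S^\star=\alpha S,\qquad (SF)^\star=\alpha\tau SF,\qquad SB=C^\star .
\]
\end{lemma}

\begin{proof}
The triple $(\tau F^\star,C^\star,\alpha B^\star)$ is another minimal realization of the sequence, and it is balanced with Gramian $\Sigma^\star$. So there is a unique invertible $S$ with
\[
SF=\tau F^\star S,\qquad SB=C^\star,\qquad C=\alpha B^\star S .
\]
Applying $\star$ shows that $\alpha S^\star$ solves the same equations. Hence $S^\star=\alpha S$, and then $(SF)^\star=\alpha F^\star S=\alpha\tau SF$. Uniqueness also shows that $S$ is real for real data.

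Comparing the Gramians of the two triples gives $S\Sigma S^*=\Sigma^\star=S^{-*}\Sigma S^{-1}$. Therefore $(\Sigma^{1/2}S^*S\Sigma^{1/2})^2=\Sigma^2$. Taking positive definite square roots yields $S^*S=I$.
\end{proof}

\begin{theorem}\label{structured}
If $R^\sharp=R$ for one of the structures \eqref{structures}, then $R$ has a balanced linearization with $L^\sharp=L$. It can be taken real if $R$ is real.
\end{theorem}

\begin{proof}
For type (a) we have $R_k^\star=\eta\tau^kR_k$. Lemma~\ref{symm} gives a matrix $S_+$ for the first triple, with $\alpha=\eta$, and a matrix $S_-$ for the second, with $\alpha=\eta\tau$. With $J=-\eta\diag(\tau S_+,S_-)$ we obtain
\[
L(\la)=\left[\begin{array}{cc|c}
\eta\tau(\la S_+F_+-S_+)&0&\eta\tau\la C_+^\star\\
0&\eta(S_-F_--\la S_-)&\eta C_-^\star\\ \hline
\la C_+&C_-&R_0+\la R_1\end{array}\right].
\]
Its coefficients satisfy $L_0^\star=\eta L_0$ and $L_1^\star=\eta\tau L_1$, as required.

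For type (b) we have $R_k=\eta R_{1-k}^\star$. So we may take $(F_-,B_-,C_-)=(F_+^\star,C_+^\star,\eta B_+^\star)$. With $J=-\left[\begin{smallmatrix}0&\eta I\\ I&0\end{smallmatrix}\right]$ we obtain
\[
L(\la)=\left[\begin{array}{cc|c}
0&\eta(F_+^\star-\la I)&\eta C_+^\star\\
\la F_+-I&0&\la B_+\\ \hline
\la C_+&\eta B_+^\star&R_0+\la R_1\end{array}\right],
\]
and $L_1=\eta L_0^\star$, as required.
\end{proof}

\section{Restoring the state block to first order}\label{sec:first}

Our plan is to remove the perturbation from the state block by a strict equivalence. The transformation that we use may be $\sigma^{-1/2}$ times larger than the perturbation. The next lemma shows how to choose it so that its effect on the transfer function does not depend on $\sigma$. We abbreviate
\[
\beta:=\kappa(2+\log\kappa).
\]

\begin{lemma}\label{core}
Let $(F,B,C)$ be one of the two triples. For each matrix $\Gamma$ of the size of $F$ there are matrices $Z,Y,Y'$, depending linearly on $\Gamma$ and real for real data, such that
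\begin{gather}
ZF-FZ-BY+Y'C=\Gamma,\label{coreeq}\\
\max\{\|Y\|,\ \|Y'\|,\ \tfrac12\|Z\|\}\le\kappa\sigma^{-1/2}\|\Gamma\|,\label{corebig}\\
\|Y(I-zF)^{-1}B\|\le\beta\|\Gamma\|,\qquad \|C(I-zF)^{-1}Y'\|\le\beta\|\Gamma\|\qquad(z\in\BT).\label{coresmall}
\end{gather}
\end{lemma}

\begin{proof}
Let $X$ be the solution of $\Sigma X+X\Sigma=\Gamma$, and put $G=\Sigma^{1/2}X\Sigma^{1/2}$. By \eqref{agm}, $\|G\|\le\|\Gamma\|/2$. We produce the term $\Sigma X$ by means of $B$, and the term $X\Sigma$ by means of $C$. Define
\[
Q=\sum_{k\ge0}F^{*k}XF^k,\qquad Y=-B^*Q,\qquad Z_1=-\Sigma F^*Q .
\]
Since $BB^*=\Sigma-F\Sigma F^*$ and $Q-F^*QF=X$, we get
\begin{equation}\label{half}
Z_1F-FZ_1-BY=-\Sigma F^*QF+F\Sigma F^*Q+(\Sigma-F\Sigma F^*)Q=\Sigma X .
\end{equation}
The matrix $\wh Q=\Sigma^{1/2}Q\Sigma^{1/2}=\sum_k\wh F^{*k}G\wh F^k$ has norm at most $\kappa\|\Gamma\|$, by Lemma~\ref{estimates}. Moreover,
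\[
Y=-\wh B^*\wh Q\Sigma^{-1/2},\qquad Z_1=-\Sigma^{1/2}\wh F^*\wh Q\Sigma^{-1/2}.
\]
So $Y$ and $Z_1$ have norm at most $\kappa\sigma^{-1/2}\|\Gamma\|$.

Next put $f(\theta)=(I-e^{\ii\theta}\wh F)^{-1}\wh B$ and $g(\theta)=f(\theta)^*Gf(\theta)$. For $j\ge0$, the $j$th Fourier coefficient of $g$ is
\[
g_j=\sum_{k\ge0}\wh B^*\wh F^{*k}G\wh F^{k+j}\wh B=\wh B^*\wh Q\wh F^j\wh B=-YF^jB .
\]
Consequently,
\[
-Y(I-e^{\ii\theta}F)^{-1}B=\sum_{j\ge0}g_je^{\ii j\theta}=\tfrac12\big(g_0+g(\theta)+\ii\wt g(\theta)\big),
\]
where $\wt g$ is the conjugate function,
\[
\wt g(\theta)=\frac1{2\pi}\int_0^\pi\big(g(\theta-t)-g(\theta+t)\big)\cot(t/2)\,dt .
\]
Lemma~\ref{estimates} gives $\|f(\theta)\|^2\le2\kappa$ and $\|f'(\theta)\|\le\kappa\|f(\theta)\|$. With $\gamma=\kappa\|\Gamma\|$, it follows that $\|g(\theta)\|\le\gamma$ and $\|g'(\theta)\|\le2\kappa\gamma$. Hence
\[
\|\wt g(\theta)\|\le\frac1\pi\int_0^\pi\frac{\min\{2\gamma,\,4\kappa\gamma t\}}{t}\,dt=\frac{2\gamma}{\pi}\big(1+\log(2\pi\kappa)\big).
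\]
As $1+\log(2\pi)<\pi$, this proves the first bound in \eqref{coresmall}.

Finally, apply the same construction to the triple $(F^*,C^*,B^*)$ and to $\Gamma^*$, for which $X$ is replaced by $X^*$. It gives $Z_2,Y_2$ with $Z_2F^*-F^*Z_2-C^*Y_2=\Sigma X^*$, and with the corresponding bounds. Adding the conjugate transpose of this equation to \eqref{half}, we see that $Z=Z_1-Z_2^*$, $Y$ and $Y'=-Y_2^*$ have all the required properties.
\end{proof}

For a balanced linearization $L$, partitioned as in \eqref{system}, set
\begin{equation}\label{Phi}
\Phi_\ell=\begin{bmatrix}-C(\la)A(\la)^{-1}&I_m\end{bmatrix},\qquad
\Phi_r=\begin{bmatrix}A(\la)^{-1}B(\la)\\ I_n\end{bmatrix},\qquad
\mathcal D(E):=\Phi_\ell E\Phi_r .
\end{equation}
Then $\mathcal D(E)$ is the derivative at $t=0$ of the transfer function of $L+tE$, for real $t$. By Lemma~\ref{estimates}, $\|\Phi_\ell\|^2$ and $\|\Phi_r\|^2$ are at most $1+2(2\kappa-1)$, and so
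\begin{equation}\label{Dbound}
\|\mathcal D(E)\|\le4\kappa\|E\|,\qquad\text{and also}\qquad\|A^{-1}\|\le\kappa .
\end{equation}

\begin{lemma}\label{linear}
Let $L$ be a balanced linearization and let $s:=25\kappa^2\sigma^{-1/2}$. For each pencil $\Omega$ of the size of the state block there are constant square matrices
\[
X_\ell=\begin{bmatrix}Z'&Y'\\0&0\end{bmatrix},\qquad X_r=\begin{bmatrix}Z&0\\Y&0\end{bmatrix},
\]
depending real-linearly on $\Omega$ and real for real data, such that $\Psi:=X_\ell L+LX_r$ satisfies
\[
\Psi_{11}=\Omega,\qquad \max\{\|X_\ell\|,\|X_r\|\}\le s\|\Omega\|,\qquad \|\mathcal D(\Psi)\|\le8\beta\|\Omega\| .
\]
If $L^\sharp=L$, then on the pencils with $\Omega^\sharp=\Omega$ we can require in addition that $X_\ell=X_r^\star$.
\end{lemma}

\begin{proof}
Assume first that $J=I$. We have to solve
\[
A(\la)Z+Z'A(\la)-B(\la)Y+Y'C(\la)=\Omega_0+\la\Omega_1 .
\]
Partition all matrices according to the signs $+$ and $-$, and put $h=\kappa\sigma^{-1/2}\|\Omega\|\ge\|\Omega\|$.

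The $(+,+)$ block of the equation is equivalent to
\[
Z'_{++}=\Omega_0^{++}-Z_{++},\qquad
Z_{++}F_+-F_+Z_{++}-B_+Y_++Y'_+C_+=\Omega_1^{++}+\Omega_0^{++}F_+ .
\]
The $(-,-)$ block has the same form, with $\Omega_0$ and $\Omega_1$ exchanged. We solve both by Lemma~\ref{core}, with $\|\Gamma\|\le2\|\Omega\|$. Then $Y_\pm,Y'_\pm$ have norm at most $2h$, and the diagonal blocks of $Z,Z'$ have norm at most $5h$.

The $(+,-)$ block is equivalent to
\[
Z_{+-}-Z'_{+-}F_-=U:=\Omega_0^{+-}-Y'_+C_-,\qquad Z'_{+-}-F_+Z_{+-}=U':=\Omega_1^{+-}+B_+Y_- .
\]
It is solved by
\[
Z_{+-}=\sum_{k\ge0}F_+^k(U+U'F_-)F_-^k,\qquad Z'_{+-}=U'+F_+Z_{+-}.
\]
Since $\|U\|,\|U'\|\le3h$, Lemma~\ref{estimates} shows that both matrices have norm at most $15\kappa h$. The $(-,+)$ block is obtained by exchanging the signs and exchanging $\Omega_0$ with $\Omega_1$. Altogether, $X_\ell$ and $X_r$ have norm at most $5h+15\kappa h+2\sqrt2h\le s\|\Omega\|$.

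From $\Phi_\ell L=[\,0\ \ R\,]$ and $L\Phi_r=\left[\begin{smallmatrix}0\\R\end{smallmatrix}\right]$ we obtain
\[
\mathcal D(\Psi)=R\,YA(\la)^{-1}B(\la)-C(\la)A(\la)^{-1}Y'R .
\]
Here
\[
YA(\la)^{-1}B(\la)=\la Y_+(I-\la F_+)^{-1}B_++\la^{-1}Y_-(I-\la^{-1}F_-)^{-1}B_-
\]
has norm at most $4\beta\|\Omega\|$, by \eqref{coresmall}. The same holds for $C(\la)A(\la)^{-1}Y'$. Since $\|R\|=1$, this proves the last bound.

For general $J$, put $\mathcal J=\diag(J,I_m)$. Solve the problem for $\mathcal J^*L$ and $J^*\Omega$, and then replace $X_\ell$ by $\mathcal JX_\ell\mathcal J^*$. This multiplies $\Psi$ on the left by $\mathcal J$ and leaves $\mathcal D(\Psi)$ unchanged.

If $L$ and $\Omega$ are structured, replace $X_r$ by $X=(X_r+X_\ell^\star)/2$ and $X_\ell$ by $X^\star$. The zero blocks and the norm bounds are retained. The pencil $\Psi$ becomes $(\Psi+\Psi^\sharp)/2$, whose $(1,1)$ block is still $\Omega$. Finally, $L+t\Psi^\sharp=(L+t\Psi)^\sharp$ for real $t$. Hence $\mathcal D(\Psi^\sharp)=\mathcal D(\Psi)^\sharp$, which has the same norm as $\mathcal D(\Psi)$.
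\end{proof}

\section{Backward stability for arbitrary and self-conjugate rational matrices}\label{sec:main}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $R(\la)\in\BC(\la)^{m\times n}$ be a rational matrix, regular or singular, without poles on $\BT$ and with $\|R\|=1$. Let $\kappa$ and $\sigma$ be as in Section~\ref{sec:arb}. Every balanced linearization $L$ of $R$ is strongly minimal, satisfies $1\le\|L\|\le4$, and has the following property. For each pencil $\Delta L$ with
\begin{equation}\label{radius}
\|\Delta L\|\le10^{-5}\sigma\kappa^{-4}
\end{equation}
there are constant invertible matrices $T_\ell,T_r$ such that $T_\ell(L+\Delta L)T_r$ has the same state block as $L$ and is a strongly minimal linearization of a rational matrix $R+\Delta R$ with
\begin{equation}\label{bound}
\|\Delta R\|\le\kappa\,(41+16\log\kappa)\,\|\Delta L\| .
\end{equation}
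The matrices $R$ and $R+\Delta R$ have the same finite pole structure, and the same partial multiplicities larger than $1$ for the pole at infinity.

If $R$ has one of the structures \eqref{structures}, then $L$ can be chosen with that structure. If $L$ and $\Delta L$ are both structured, one can take $T_\ell=T_r^\star$, and then $R+\Delta R$ is structured. For real data all these matrices can be taken real.
\end{theorem}

\begin{proof}
The statements about $L$ alone are Theorems~\ref{minimal} and~\ref{structured}. Put $\eps=\|\Delta L\|$. With $s$ as in Lemma~\ref{linear}, condition \eqref{radius} gives $s^2\eps\le1/100$.

Let $\mathcal B$ be the set of pencils $\Omega$ of the size of the state block with $\|\Omega\|\le2\eps$. In the structured case we keep only the structured pencils, and in the real case only the real ones. The set $\mathcal B$ is compact and convex. For $\Omega\in\mathcal B$, let $X_\ell,X_r,\Psi$ be given by Lemma~\ref{linear}. Then $\|X_\ell\|,\|X_r\|\le2s\eps<1$, so $T_\ell=I+X_\ell$ and $T_r=I+X_r$ are invertible. We have
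\[
T_\ell(L+\Delta L)T_r=L+\Psi+\Theta,\qquad
\Theta:=\Delta L+X_\ell\Delta L+\Delta LX_r+X_\ell(L+\Delta L)X_r .
\]
Since $\|L+\Delta L\|\le5$,
\[
\|\Theta\|\le\eps+4s\eps^2+20s^2\eps^2\le2\eps .
\]
In the structured case $X_\ell=X_r^\star$, and so $\Theta$ is structured. Thus $\Omega\mapsto-\Theta_{11}$ is a continuous map of $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, which we now take as $\Omega$.

Let $E=\Psi+\Theta$. Then $E_{11}=0$. The zero blocks of $X_\ell$ and $X_r$ give $\Psi_{12}=(X_\ell L)_{12}$ and $\Psi_{21}=(LX_r)_{21}$. Hence
\[
\max\{\|E_{12}\|,\|E_{21}\|\}\le8s\eps+2\eps\le10s\eps\le\frac1{10s}<\sqrt{\sigma/\kappa}.
\]
By Theorem~\ref{minimal}, $L+E$ is strongly minimal. Its state block is $A(\la)$, so its transfer function is $R+\Delta R$ with
\[
\Delta R=\mathcal D(\Psi)+\mathcal D(\Theta)-E_{21}A^{-1}E_{12}.
\]
Lemma~\ref{linear} and \eqref{Dbound} now yield
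\[
\|\Delta R\|\le16\beta\eps+8\kappa\eps+100\kappa s^2\eps^2\le\kappa(41+16\log\kappa)\,\eps .
\]
The statement about the poles follows from Theorem~\ref{known}. In the structured case $L+E=T_r^\star(L+\Delta L)T_r$ is structured, and therefore so is its transfer function.
\end{proof}

\subsection{Polynomial matrices}

Let $R=P=\sum_kP_k\la^k$ be a polynomial matrix of degree $d\ge2$. Then $\kappa=d$, and the statement about the poles in Theorem~\ref{main} shows that $P+\Delta P$ is again a polynomial matrix of degree $d$. Thus, for each structure of type (a) and for both parities of $d$, the structured backward error satisfies
\[
\|\Delta P\|\le d\,(41+16\log d)\,\|\Delta L\| .
\]

\begin{example}\label{ex:unstable}
No such bound holds for the pencils of \cite{DQV22}. For $P(\la)=1+\la+t\la^2$ with $0<t<1$, that construction gives
\[
\wh L(\la)=\left[\begin{array}{c|c}-t&t\la\\ \hline t\la&1+\la\end{array}\right].
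\]
Both $P$ and $\wh L$ have norm of order one. Add $\eps\la$ to the $(1,1)$ entry, where $0<\eps\le t$. The determinant becomes $-t\,[\,1+(1-\eps/t)\la+(t-\eps/t)\la^2\,]$. A scalar polynomial with the same zeros is $c$ times the bracket, for some constant $c$. Its distance to $P$ is at least
\[
\max\{|c-1|,\ |c(1-\eps/t)-1|\}\ge\eps/(2t).
\]
So the amplification is unbounded as $t\to0$, however small $\eps$ is. Up to the normalization of $P$, the symmetric balanced linearization is $\left[\begin{smallmatrix}-1&\sqrt t\la\\ \sqrt t\la&1+\la\end{smallmatrix}\right]$.
\end{example}

\begin{remark}
Suppose that $P$ is palindromic or anti-palindromic, that is, $P(\la)=\eta\la^dP^\star(1/\la)$. If $d=2k+1$, then $R=\la^{-k}P$ has a structure of type (b) and $\kappa\le d$. Theorem~\ref{main} applies, and $\la^k(R+\Delta R)$ is a polynomial matrix of degree at most $d$ with the symmetry of $P$.

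For any $d$ one can use the Cayley transformation, as in \cite{DNQV}. The polynomial matrix $Q(\mu)=(1-\mu)^dP\big(\frac{1+\mu}{1-\mu}\big)$ satisfies $Q(\mu)=\eta Q^\star(-\mu)$. Normalize $Q$, and let $L_Q$ be a structured balanced linearization of it. Then $\frac{1+\la}2L_Q\big(\frac{\la-1}{\la+1}\big)$ is a strongly minimal linearization of type (b) of a constant multiple of $(1+\la)^{1-d}P$. These substitutions commute with congruences and change norms by factors that depend only on $d$. Hence the backward error bound carries over to $P$, with constants that depend only on $d$ and with $\sigma$ computed from $Q$.
\end{remark}

Condition \eqref{radius} is not needed if the eigenvalues are considered one at a time and $\Delta P$ is allowed to be unstructured. The estimate for the companion form in the next proof is of the kind obtained in \cite{HLT}.

\begin{theorem}\label{local}
Let $P$ be a square polynomial matrix of degree $d\ge2$ with $\|P\|=1$. Let $L$ be a balanced linearization of $P$, and let $\Delta L$ be any pencil. If $(L+\Delta L)(\la_0)$ is singular for some $\la_0\in\BC$, then $(P+\Delta P)(\la_0)$ is singular for some $\Delta P$ of degree at most $d$ with $\|\Delta P\|\le2d^2\|\Delta L\|$.
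\end{theorem}

\begin{proof}
We may assume that $J=I$ and that $P(\la_0)$ is invertible. Put $\rho=\max\{1,|\la_0|\}$. Only the triple $(F,B,C)=(F_+,B_+,C_+)$ is present, and $F^{d-1}=0$. Let $L_c$ be the companion form of $P$ at $\la_0$, which maps $v=(v_1,\dots,v_{d-1},v_0)$ to $w=(w_1,\dots,w_{d-1},w_0)$ with
\[
w_j=v_j-\la_0v_{j-1}\quad(1\le j<d),\qquad w_0=P_0v_0+\la_0\sum_{k=0}^{d-1}P_{k+1}v_k .
\]
It is invertible because $P(\la_0)$ is. Suppose that $\|w\|=1$. Take $p=0$ if $|\la_0|\le1$, and $p=d-1$ otherwise. The first equations give $\|v_k-\la_0^{k-p}v_p\|\le\sqrt d/\rho$ for all $k$. The last equation then gives $\|P(\la_0)v_p\|\le(1+d^{3/2})\rho^{d-1}$. Since $\|P(\la_0)\|\le\rho^d$ and $1+\sqrt d\le d^{3/2}$, we get $\|P(\la_0)v_k\|\le2d^{3/2}\rho^{d-1}$ for all $k$. Therefore
\[
\|L_c^{-1}\|\le\xi:=2d^2\rho^{d-1}\|P(\la_0)^{-1}\| .
\]

Let $K=[\,B\ \ FB\ \cdots\ F^{d-2}B\,]$ and $W=\diag(\Sigma^{1/2},I)$. Then
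\[
L(\la_0)\diag(K,I)=\diag(K,I)L_c .
\]
As $KK^*=\Sigma$, the matrix $V=W^{-1}\diag(K,I)$ has orthonormal rows. Hence $W^{-1}L(\la_0)^{-1}W=VL_c^{-1}V^*$ has norm at most $\xi$. The same argument for $P^T$ and the triple $(F^T,C^T,B^T)$ gives $\|WL(\la_0)^{-1}W^{-1}\|\le\xi$. By \eqref{agm2}, $\|L(\la_0)^{-1}\|\le\xi$.

Since $(L+\Delta L)(\la_0)$ is singular, $1\le\xi\rho\|\Delta L\|$. So there is a constant matrix $G$ with $\|G\|\le2d^2\rho^d\|\Delta L\|$ such that $P(\la_0)+G$ is singular. Take $\Delta P=G$ if $|\la_0|\le1$, and $\Delta P=(\la/\la_0)^dG$ otherwise.
\end{proof}

\section{Optimality of the bounds}\label{sec:opt}

In this section the linearizations are not assumed to be balanced, and perturbations are measured relative to $\|L\|$. We first show that the order $d\log d$ cannot be improved by any linearization.

\begin{theorem}\label{optconst}
Let $d\ge2$ and $P(\la)=\la^d+1$. Let $L$ be any square pencil whose determinant is a nonzero constant multiple of $P$. For every sufficiently small $\eps>0$ there is a pencil $\Delta L$ with $\|\Delta L\|\le\eps\|L\|$, Hermitian if $L$ is Hermitian, such that every constant multiple $\wt P$ of $\det(L+\Delta L)$ satisfies
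\[
\|\wt P-P\|\ge\frac{d\log d}{80}\,\eps\,\|P\| .
\]
\end{theorem}

\begin{proof}
The roots of $P$ in the open upper half-plane are $\omega_j=e^{\ii\theta_j}$, where $\theta_j=(2j-1)\pi/d$ and $1\le j\le\lfloor d/2\rfloor$. The ordered generalized Schur form gives matrices $V,U$ with orthonormal columns such that $L(\la)V=UT(\la)$, where $T(\la)$ is upper triangular with diagonal entries $t_j(\la-\omega_j)$ and $0<|t_j|\le\|L\|$. Put $G=\diag\big(t_j\omega_j(1-e^{\ii\eps})\big)$, so that $\|G\|\le\eps\|L\|$. The perturbation $\Delta L=UGV^*$ moves each $\omega_j$ to $\omega_je^{\ii\eps}$ and fixes the other eigenvalues.

Suppose that $L$ is Hermitian. The range of $V$ is spanned by eigenvectors $x_j$ for the $\omega_j$. The scalar pencil $x_k^*L(\la)x_j$ vanishes at the distinct points $\omega_j$ and $\overline\omega_k$, so it is zero. Hence $V^*L(\la)V=0$, and therefore $V^*U=0$. In an orthonormal basis $[\,V\ \ W\ \ U\,]$ the pencil $L$ is block anti-triangular, with corner blocks $T$ and $T^*$. In this case we take $\Delta L=UGV^*+VG^*U^*$, which has norm $\|G\|$. It moves $\omega_j$ as before, moves $\overline\omega_j$ to $\overline\omega_je^{-\ii\eps}$, and fixes the other eigenvalues.

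In both cases, for $\wt P\ne0$ and small $\eps$,
\[
\left|\frac{\wt P(1)}{\wt P(0)}\right|\ge2\prod_j\frac{\sin((\theta_j+\eps)/2)}{\sin(\theta_j/2)}=2+\eps\sum_j\cot(\theta_j/2)+O(\eps^2).
\]
Since the cotangent is decreasing and $\sin(\pi/(2d))\le d^{-1/2}$,
\[
\sum_j\cot(\theta_j/2)\ge\frac d\pi\int_{\pi/(2d)}^{\pi/2}\cot x\,dx\ge\frac{d\log d}{2\pi}.
\]
Let $\delta=\|\wt P-P\|$. If $\delta>1/2$ there is nothing to prove for small $\eps$. Otherwise $|\wt P(1)/\wt P(0)|\le(2+\delta)/(1-\delta)\le2+6\delta$. The result follows from $\|P\|=2$ and $24\pi<80$.
\end{proof}

Next we show that, for each fixed degree, the threshold \eqref{radius} has the right order in $\sigma$.

\begin{theorem}\label{optradius}
Let $d\ge2$, $0<t<1$ and $P(\la)=\diag(\la+t\la^2,\la^d)/(1+t)$, so that $\|P\|=1$ and $\sigma=t/(1+t)$. Let $L$ be any strongly minimal linearization of $P$. Then there is a pencil $\Delta L$ with $\|\Delta L\|\le2\sigma\|L\|$, Hermitian if $L$ is Hermitian, such that $L+\Delta L$ is not strictly equivalent to a strongly minimal linearization of any $2\times2$ polynomial matrix of degree at most $d$.
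\end{theorem}

\begin{proof}
Consider a polynomial matrix whose pole at infinity has partial multiplicities $\nu_i\ge1$. By Theorem~\ref{known}, each of its strongly minimal linearizations has a unimodular state block of size $\sum_i(\nu_i-1)$, and a leading coefficient of rank $\sum_i\nu_i$. In particular, $L$ has size $d+2$.

Since $-1/t$ is an eigenvalue of $L$, there is $x\ne0$ with $L_1x=tL_0x$. So $L_1+G$ is singular for some $G$ with $\|G\|\le t\|L\|\le2\sigma\|L\|$, and $G$ can be taken Hermitian if $L_1$ is. Let $\Delta L=\la G$.

Suppose that $L+\Delta L$ is strictly equivalent to a strongly minimal linearization of a $2\times2$ polynomial matrix of degree at most $d$. That matrix has at most two numbers $\nu_i$, each at most $d$, and $\sum_i(\nu_i-1)=d$. Hence there are exactly two, and their sum is $d+2$. This means that $L_1+G$ is invertible, a contradiction.
\end{proof}

One might still hope for a uniform threshold with a weaker conclusion: that $L+\Delta L$ merely has the finite eigenvalues of a nearby structured polynomial matrix. For the Hermitian structure this fails in every even degree.

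\begin{theorem}\label{nouniform}
For each even $d\ge2$ there is $\delta>0$ with the following property. For every sufficiently small $t>0$ there is a $2\times2$ Hermitian polynomial matrix $P_t$ of degree $d$, with $1\le\|P_t\|\le2$, such that:
\begin{enumerate}
\item every Hermitian polynomial matrix $\wt P$ of degree at most $d$ with $\|\wt P-P_t\|\le\delta$ is invertible at all nonreal points;
\item every Hermitian strongly minimal linearization $L$ of $P_t$ has a Hermitian perturbation $\Delta L$, with $\|\Delta L\|\le2t\|L\|$, such that $L+\Delta L$ is singular at a nonreal point.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a real odd polynomial $q$ of degree $d-1$, with $\|q\|=1$, whose roots are simple and lie in $(-1,1)$. Choose $0<\delta<1$ such that every real polynomial $p$ with $\|p-q\|\le2\delta$ changes sign at least $d-1$ times in $[-1,1]$. If such a $p$ has degree at most $d$, then all its roots are real. For $0<t\le\delta$ let
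\[
P_t(\la)=q(\la)\diag(1+t\la,\ 1-t\la).
\]

1. For each unit vector $x$, the real polynomial $x^*\wt P(\la)x$ is within $2\delta$ of $q$. So it has no nonreal root, and $\wt P(\la)x\ne0$ for nonreal $\la$.

2. The state block of $L$ is unimodular. Define $\Phi_\ell,\Phi_r$ as in \eqref{Phi}. Then $P_t'=\Phi_\ell L_1\Phi_r$, and $\Phi_\ell(\la)=\Phi_r(\la)^*$ for real $\la$. Let $\la_1=-1/t$, $\la_2=1/t$, and let $x_j$ be the $j$th column of $\Phi_r(\la_j)$. Then $L(\la_j)x_j=0$, that is,
\[
L_1x_1=tL_0x_1,\qquad L_1x_2=-tL_0x_2 .
\]
The number $x_j^*L_1x_j$ is the $(j,j)$ entry of $P_t'(\la_j)$. As $q$ is odd, it equals $-t\,q(1/t)$ for both values of $j$. Hence $x_1^*L_0x_1=-x_2^*L_0x_2$. Moreover, $x_1^*L(\la)x_2$ vanishes at $\la_1$ and $\la_2$, so it is zero.

Let $u=x_1\pm x_2$ and $u'=x_1\mp x_2$, with the sign chosen so that $\|u'\|\le\|u\|$. Then $u\neq0$, $u^*L_0u=0$ and $L_1u=tL_0u'$. Put $w=-(L_1+\ii tL_0)u$. The number $u^*w$ is real, and $\|w\|\le2t\|L\|\|u\|$. So a real multiple of a Householder reflection gives a Hermitian matrix $G$ with $Gu=w$ and $\|G\|\le2t\|L\|$. With $\Delta L=\la G$, the vector $u$ lies in the kernel of $L+\Delta L$ at $\la=1/(\ii t)$.
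\end{proof}

\section{Algorithmic aspects}\label{sec:alg}

For a polynomial matrix, $H_-=0$ and only the leading $(d-1)\times(d-1)$ blocks of $H_+$ can be nonzero. Up to the order of its blocks, this is the matrix $T$ that is compressed in \cite{DQV22}. If $H_+=U\Sigma V^*$ is a compact singular value decomposition, a balanced triple is obtained by taking
\[
F_+=\Sigma^{-1/2}U^*\,[P_{i+j+3}]_{i,j\ge0}\,V\Sigma^{-1/2},
\]
with $B_+$ the first block column of $\Sigma^{1/2}V^*$ and $C_+$ the first block row of $U\Sigma^{1/2}$. So the only new operation is a two-sided scaling by $\Sigma^{-1/2}$. For a Hermitian quadratic polynomial matrix, a compact spectral decomposition $P_2=V\Lambda V^*$ gives the Hermitian balanced linearization
\[
\left[\begin{array}{c|c}-\sign(\Lambda)&\la|\Lambda|^{1/2}V^*\\ \hline \la V|\Lambda|^{1/2}&P_0+\la P_1\end{array}\right].
\]
When $\|\Delta L\|$ is of the order of the unit roundoff, condition \eqref{radius} asks that the rank of the Hankel matrix be determined with a safe margin. The results above concern the errors committed in solving the generalized eigenvalue problem. We have not analyzed the rounding errors committed in forming $L$.

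\section{Conclusions and future work}\label{sec:concl}

We have shown that strong minimality, preservation of structure and structured backward stability can be achieved by one pencil, for rational matrices and for polynomial matrices of every degree. In the polynomial case, the amplification factor has the smallest possible order, $d\log d$, and the admissible perturbations have the largest possible order in $\sigma$. A threshold that depends only on the degree does not exist.

We have not optimized the numerical constants or the power $\kappa^{-4}$ in \eqref{radius}. Two other questions remain open. One is a rounding error analysis of the construction itself. The other is the analogue of Theorem~\ref{main} for the maximum norm on an interval, which is the natural norm for polynomial matrices given in the Chebyshev basis.

\end{document}
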